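\documentclass[11pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tn}[1]{\textnormal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\textnormal{val}}
\newcommand{\spn}{\textnormal{span}}
\newcommand{\dist}{\textnormal{dist}}

\begin{document}
\title{Optimal Hardness of Finding Independent Sets in Bounded Degree\\
$2$-Colorable $3$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semidefinite programming finds an independent set of
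$\widetilde{\Omega}(n\Delta^{-1/8})$ vertices in a $2$-colorable
$3$-uniform hypergraph with $n$ vertices and maximum degree $\Delta$.
Guruswami and Sinop~\cite{GS} gave a matching Unique Games hardness for
hypergraphs that are only \emph{almost} $2$-colorable. We prove it for the
inputs that the algorithm is designed for.

\smallskip
\noindent
Assuming the Unique Games Conjecture (a proof of which was announced in
2026) and NP $\not\subseteq$ BPP, for every large constant $\Delta$:
\begin{itemize}
\item No polynomial time algorithm finds an independent set of
$2n(\ln\Delta/\Delta)^{1/8}$ vertices in every $2$-colorable $3$-uniform
hypergraph of maximum degree $\Delta$.
\item Consequently, none colors every such hypergraph with
$\frac12(\Delta/\ln\Delta)^{1/8}$ colors.
\end{itemize}
The first bound is optimal up to a factor polylogarithmic in $\Delta$. To
our knowledge, no hardness factor polynomial in $\Delta$ was previously
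known for this problem.

Our test resembles the test of Saket~\cite{Saket}, which makes one
pair of queries antipodal, resamples the rest at a fixed rate, and is
analyzed by reverse hypercontractivity. Ours has three queries, and reverse
hypercontractivity yields the exponent $1/8$. Resampling is used a second time to scatter the
errors of the Unique Games labeling, so that every one of them can be
repaired once the hypergraph has been made sparse.
\end{abstract}

\section{Introduction}
In a $k$-uniform hypergraph every hyperedge is a set of $k$ vertices, and
the \emph{degree} of a vertex counts the hyperedges containing it. A set of
vertices is \emph{independent} if it includes no hyperedge, and the
hypergraph is \emph{$2$-colorable} if its vertices split into two
independent sets. One of these two sets holds at least half of the
vertices. We ask how large an independent set can be found efficiently when
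all degrees are at most $\Delta$.

Without any promise, random sampling finds an independent set of relative
size $\Omega(\Delta^{-1/(k-1)})$. Guruswami and Sinop~\cite{GS} showed that
for $k\geq 4$ the promise of $2$-colorability improves this by at most a
logarithmic factor. The case $k=3$ is different. Here the promise allows
semidefinite programming to raise $\Delta^{-1/2}$ to
$\widetilde{\Omega}(\Delta^{-1/8})$~\cite{CF,AKMR,KNS}. Under the Unique
Games Conjecture, Guruswami and Sinop proved that the exponent $1/8$ cannot
be improved for almost $2$-colorable inputs, in which a small fraction of
the hyperedges may be monochromatic. The loss of perfect completeness is
inherited from Unique Games, whose satisfiable instances are easy. The
right exponent for $2$-colorable inputs was left undetermined.

We show that it is $1/8$.
\begin{theorem}\label{thm-main}
Assume the Unique Games Conjecture, and let $\Delta$ be a sufficiently
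large constant. Given a $2$-colorable $3$-uniform hypergraph of maximum
degree at most $\Delta$, it is NP-hard under randomized reductions to find
an independent set of relative size $2(\ln\Delta/\Delta)^{1/8}$.
\end{theorem}
Together with \cite{GS}, this determines the exponent for every uniformity.
A proof of the Unique Games Conjecture has been announced by
OpenAI~\cite{OpenAI-UG}. We use only the statement of the conjecture, and
our reduction from Unique Games does not depend on that preprint. Theorem
\ref{thm-main} concerns constant $\Delta$. It gives no explicit hardness
factor in terms of the number of vertices.

\subsection{Problem Definition}
The gap version of the problem is the following.
\begin{definition}
{\sc ISColor}$_\Delta(\delta)$: Given a $3$-uniform hypergraph $H$ with $n$
vertices and maximum degree at most $\Delta$, distinguish between:

\smallskip
\noindent
\tn{YES Case:} $H$ is $2$-colorable.

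\smallskip
\noindent
\tn{NO Case:} Every independent set of $H$ has fewer than $\delta n$
vertices.
\end{definition}

\begin{definition}
A Unique Games instance $\mc{L}$ consists of disjoint finite sets $U,V$, a
label set $[k]$, and a probability distribution on constraints $(u,v,\pi)$,
where $u\in U$, $v\in V$ and $\pi$ is a permutation of $[k]$. A labeling
$\sigma:U\cup V\to[k]$ satisfies the constraint if
$\pi(\sigma(v))=\sigma(u)$, and violates it otherwise. The value
$\val(\mc{L})$ is the largest probability of satisfying a constraint. The
instance is unweighted if the distribution is uniform on an explicit list.
\end{definition}

We shall need a measure of how well the violated constraints are scattered.
Their probability is not enough, since a rare event can still be dense
among the vertices that it touches.
\begin{definition}\label{def-norm}
Let $X,Y$ be random variables and $B$ an event on a finite probability
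space. The \emph{norm} of $B$ is
$$\|B\|_{X,Y} := \max\left\{\E[\one_B\, f(X)g(Y)]\ :\ \E[f(X)^2]\leq 1,\
\E[g(Y)^2]\leq 1\right\}.$$
For a set $B$ of constraints of a Unique Games instance we take $X=u$ and
$Y=v$, and write $\|B\|$.
\end{definition}
Constant $f$ and $g$ show that $\Pr[B]\leq\|B\|_{X,Y}$.

\subsection{Previous Work}
The algorithm goes back to Chen and Frieze~\cite{CF} and to Alon, Kelsen,
Mahajan and Ramesh~\cite{AKMR}; see also Krivelevich, Nathaniel and
Sudakov~\cite{KNS}. It computes unit vectors such that the three vectors of
each hyperedge have a sum of length at most $1$. It then keeps the vertices
whose inner product with a Gaussian vector exceeds a threshold. If a vertex
is kept with probability $\delta$, a hyperedge is kept with probability
$\widetilde{O}(\delta^9)$. Balancing $\delta$ against $\Delta\delta^9$
gives the exponent $1/8$.

Dinur, Regev and Smyth~\cite{DRS} proved that coloring a $2$-colorable
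$3$-uniform hypergraph with constantly many colors is NP-hard. Bhangale,
Priya KM and Rubin-Toles~\cite{BPR} recently obtained quasi-NP-hardness for
$O((\log n)^{1/8})$ colors. These results are about the chromatic number.
For independent sets, Khot and Saket~\cite{KS} ruled out every constant
relative size under the $d$-to-$1$ Games Conjecture, of which proofs have
now been announced by Fei, Minzer and Wang~\cite{FMW} and by
OpenAI~\cite{OpenAI-2to1}. The theorem of \cite{KS} gives no rate in terms
of $\Delta$.

The closest earlier result is the bound $\Delta^{-1/8+o(1)}$ of Guruswami
and Sinop~\cite{GS} for almost $2$-colorable hypergraphs. A general route
from such results to perfect completeness was given by Braverman, Khot,
Lifshitz and Minzer~\cite{BKLM}. It assumes the Rich $2$-to-$1$ Conjecture
with perfect completeness, which is not known to follow from the Unique
Games Conjecture and which we do not use.

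\subsection{Our Results}
In terms of the gap problem, we prove the following.
\begin{thm2}\tn{[Theorem \ref{thm-main}]}
For all large $\Delta$ and $\delta=2(\ln\Delta/\Delta)^{1/8}$ there is
$\zeta>0$ such that distinguishing Unique Games instances of value at least
$1-\zeta$ from those of value at most $\zeta$ reduces to
{\sc ISColor}$_\Delta(\delta)$ in randomized polynomial time.
\end{thm2}
The reduction has three stages. The first strengthens the completeness of
Unique Games.
\begin{theorem}\label{thm-scatter}
For every $\kappa>0$ there are $\zeta>0$ and a polynomial time reduction
from unweighted Unique Games instances $\mc{L}$ to Unique Games instances
$\mc{L}'$ such that:

\smallskip
\noindent
\tn{YES Case:} If $\val(\mc{L})\geq1-\zeta$, then $\mc{L}'$ has a labeling
whose set of violated constraints has norm at most $\kappa$.

\smallskip
\noindent
\tn{NO Case:} If $\val(\mc{L})\leq\zeta$, then $\val(\mc{L}')\leq\kappa$.
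\end{theorem}

The second stage is a three-query test whose honest answers lie on the
cycle $\Z_{2r}$. For $a_1,a_2,a_3\in\Z_{2r}$, let $\spn(a_1,a_2,a_3)$ be
the least $\ell$ for which some arc $\{c,c+1,\dots,c+\ell\}$ contains all
three points.
\begin{theorem}\label{thm-test}
Let $r>10$ be an integer, let $\beta>0$, and put $q:=3(r-2)/(r-10)$. There
are $\kappa>0$ and a polynomial time reduction from a Unique Games instance
$\mc{L}'$ to a set $\mc{W}$ and a random triple
$(w_1,w_2,w_3)\in\mc{W}^3$, whose entries have a common distribution $\mu$,
such that:

\smallskip
\noindent
\tn{YES Case:} Suppose that some labeling of $\mc{L}'$ violates a set of
norm at most $\kappa$. Then there are a map $\Theta:\mc{W}\to\Z_{2r}$ and
events $Z_1,Z_2,Z_3$ with $\|Z_l\cup Z_{l'}\|_{w_l,w_{l'}}\leq\beta$ for
all $l\neq l'$. Whenever none of these events occurs,
$\spn(\Theta(w_1),\Theta(w_2),\Theta(w_3))=r+1$.

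\smallskip
\noindent
\tn{NO Case:} If $\val(\mc{L}')\leq\kappa$, then every $A:\mc{W}\to[0,1]$
satisfies
$$\E[A(w_1)A(w_2)A(w_3)]\geq(\E_\mu[A])^{3q}-\beta.$$
\end{theorem}
Theorems \ref{thm-scatter} and \ref{thm-test} are proved in Sections
\ref{sec-scatter} and \ref{sec-test}. The third stage, in Section
\ref{sec-hyper}, samples a sparse hypergraph from the test and completes
the proof of Theorem \ref{thm-main}.

\subsection{Techniques}
In Saket's test for $4$-uniform hypergraphs~\cite{Saket}, each block of
coordinates makes one pair of queries antipodal and draws the other two
afresh. A pair is then, up to sign, related by resampling at a fixed rate.
The reverse hypercontractive inequality of Mossel, Oleszkiewicz and
Sen~\cite{MOS} turns this into a lower bound that is polynomial in the
density of the set. Such a bound is what a hardness factor polynomial in
$\Delta$ requires.

Following Saket, we get such a bound from reverse hypercontractivity. Our
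test resembles his but has three queries. In each coordinate a random pair
is made nearly antipodal on $\Z_{2r}$, and the third query is drawn afresh
from the opposite arc. Every pair then has correlation at most about
$\frac13$. We prove a reverse hypercontractive inequality for three
functions which gives the lower bound $\delta^{9+o(1)}$. It is a discrete
counterpart of the Gaussian inequality of Chen, Dafnis and
Paouris~\cite{CDP}, proved by the Lindeberg method as in \cite{MOO}. The
decoding of a labeling follows \cite{KKMO}, and the random sparsification
follows \cite{GS}.

The main difficulty is perfect completeness. Color a point of $\Z_{2r}$ by
the half of the cycle that contains it. A triple of span $r+1$ is not
monochromatic, and this remains true if its points are rotated by amounts
that differ by at most one. We can therefore flip the color of a vertex by
rotating it through $r$ steps, its neighbors through $r-1$ steps, and so
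on. In a sparse hypergraph this repairs an isolated error. Slack of this
kind is familiar from circular coloring~\cite{Vince}, and is used in a
different way in \cite{OpenAI-3col}. Recoloring around a small exceptional
set in a sparse random graph is also an old device~\cite{Luczak}.

The errors of a Unique Games labeling need not be isolated: they may fill a
small unsatisfiable component. To scatter them we place many copies of the
game side by side, and resample whole copies at a small fixed rate. (Noisy
products of this sort appear in \cite{RST}.) The honest labeling uses the
first copy that is far from the errors. It could still hover between two
copies, and we prevent this with a threshold whose binary digits are also
resampled. The resulting errors have small norm. Long paths with frequent
errors are then absent from the sampled hypergraph, and this lets us repair
the errors one at a time.

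\section{Preliminaries}
Our starting point is the conjecture of Khot~\cite{Khot}.
\begin{conjecture}\label{conj-ug}
For every $\zeta>0$ there is $k$ such that, given an unweighted Unique
Games instance with label set $[k]$, it is NP-hard to distinguish
$\val\geq1-\zeta$ from $\val\leq\zeta$.
\end{conjecture}

The maximum in Definition \ref{def-norm} is attained by nonnegative
functions. The norm is at most $1$, and is monotone and subadditive in $B$.
We need three more properties.
\begin{lemma}\label{lem-norm}
The following hold, also with the roles of $X$ and $Y$ exchanged.
\begin{itemize}
\item[a.] If $\Pr[B\mid X]\leq\theta$ always, then
$\|B\|_{X,Y}\leq\sqrt\theta$.
\item[b.] Let the space be a product $\Omega_1\times\Omega_2$, with
$X=(X_1,X_2)$, $Y=(Y_1,Y_2)$ and $(X_i,Y_i)$ defined on $\Omega_i$. Suppose
that $B\subseteq B_1\times\Omega_2$, and that every section
$\{\omega_2:(\omega_1,\omega_2)\in B\}$ has norm at most $\theta$ with
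respect to $X_2,Y_2$. Then $\|B\|_{X,Y}\leq\theta\|B_1\|_{X_1,Y_1}$.
\item[c.] If $B_s\subseteq\{X\in\mc{X}_s\}$ for pairwise disjoint sets
$\mc{X}_s$, then $\|\bigcup_sB_s\|_{X,Y}^2\leq\sum_s\|B_s\|_{X,Y}^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f,g\geq0$ have $L^2$ norm at most $1$. Part (a) follows from
$\E[\one_Bfg]^2\leq\E[\one_Bf^2]\,\E[g^2]$. For (b), put
$\bar f(x_1):=\E[f(x_1,X_2)^2]^{1/2}$ and define $\bar g$ likewise. Taking
the expectation over $\Omega_2$ first gives
$\E[\one_Bfg]\leq\theta\,\E[\one_{B_1}\bar f\bar g]$. For (c), the
expectation is at most $\sum_s\|B_s\|_{X,Y}\|f\one_{\mc{X}_s}\|_2$, and we
apply Cauchy--Schwarz.
\end{proof}

Give $\Z_M^m$ the uniform measure. Let $T_\rho$ be the noise operator,
which averages a function after resampling each coordinate independently
with probability $1-\rho$. Let $L_if$ be $f$ minus its average over
coordinate $i$. For a noise rate $\gamma\in(0,1)$, which will be clear from
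the context, put $\rho:=\sqrt{1-\gamma}$ and
$$I_i(f):=\|L_iT_\rho f\|_2^2.$$
This quantity is convex in $f$. If $f$ takes values in $[0,1]$, then
$I_i(f)\leq1$, and the Fourier expansion gives
\begin{equation}\label{eqn-total}
\sum_iI_i(f)\ \leq\ \max_{d\geq0}\,d(1-\gamma)^d\ \leq\ 1/\gamma.
\end{equation}
We also use the general hypercontractivity theorem
\cite[Chapter 10]{ODonnell}.
\begin{theorem}\label{thm-hyper}
If $p>2$ and $0\leq\rho\leq(p-1)^{-1/2}M^{1/p-1/2}$, then
$\|T_\rho f\|_p\leq\|f\|_2$ for all $m$ and all $f:\Z_M^m\to\mathbb{R}$. In
particular, for every $M$ and $\rho<1$ this holds with some $p\in(2,3]$.
\end{theorem}

\section{Unique Games with Scattered Errors}\label{sec-scatter}
This section proves Theorem \ref{thm-scatter}. Let $\mc{L}$ have vertex
sets $U,V$ and label set $[k]$. The construction has rational parameters
$\eps,\theta\in(0,1)$ and integer parameters $b,T$. Put $K:=2^b$.

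\medskip
\noindent
{\bf Slots.} A \emph{slot} is generated as follows.
\begin{itemize}
\item[1.] Draw a constraint $(u,v,\pi)$ of $\mc{L}$.
\item[2.] Draw $t$ uniformly from $\{0,\dots,K-1\}$. Obtain $t'$ by
resampling each of the $b$ binary digits of $t$ independently with
probability $\theta$.
\item[3.] With probability $\eps$, \emph{refresh} the slot: replace
$(v,t')$ by an independent sample from its marginal distribution, and
replace $\pi$ by the identity.
\end{itemize}
The \emph{left end} of the slot is $(u,t)$ and its \emph{right end} is
$(v,t')$.

\medskip
\noindent
{\bf Constraints.} A constraint of $\mc{L}'$ consists of $T$ independent
slots. Its two vertices are the tuple of left ends and the tuple of right
ends. The label set is $[T]\times[k]$, and the permutation is
$(s,j)\mapsto(s,\pi_s(j))$, where $\pi_s$ belongs to slot $s$.

\medskip
We shall choose the parameters so that
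\begin{equation}\label{eqn-par1}
\theta=\eps^2/36,\qquad(1-\theta/2)^b\leq\theta,\qquad
(1-\eps/2)^T\leq\sqrt\eps,\qquad(2/\theta)^K\zeta\leq1/2.
\end{equation}

\subsection{Analysis: YES Case}
Let $\sigma$ violate a constraint of $\mc{L}$ with probability at most
$\zeta$. We first grade the vertices by how far they are from the errors.
\begin{lemma}\label{lem-level}
There is $d:U\cup V\to\{0,\dots,K\}$ such that, for a random constraint of
$\mc{L}$:
\begin{itemize}
\item[a.] $\Pr[d(u)<K]+\Pr[d(v)<K]\leq1/2$.
\item[b.] The event $B_1$ that $\sigma$ violates the constraint and
$d(u)\geq1$ has norm at most $\sqrt\theta$.
\item[c.] The event $B_2$ that $|d(u)-d(v)|\geq2$ has norm at most
$2\sqrt\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
For $S\subseteq U\cup V$ put $\nu(S):=\Pr[u\in S]+\Pr[v\in S]$. Let $S_0$
be the set of vertices at which the conditional probability of a violation
exceeds $\theta$. Obtain $S_{i+1}$ from $S_i$ by adding every vertex at
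which the other endpoint lies in $S_i$ with conditional probability greater
than $\theta$. By Markov's inequality, $\nu(S_0)\leq2\zeta/\theta$ and
$\nu(S_{i+1})\leq(1+1/\theta)\nu(S_i)$. Hence
$\nu(S_{K-1})\leq(2/\theta)^K\zeta\leq1/2$.

Let $d(w)$ be the least $i<K$ with $w\in S_i$, and let $d(w)=K$ if there is
none. This gives (a). If $d(u)\geq1$ then $u\notin S_0$, so (b) follows
from Lemma \ref{lem-norm}(a). If $d(u)\geq d(v)+2$, then
$v\in S_{d(u)-2}$ while $u\notin S_{d(u)-1}$. Given $u$, this has
probability at most $\theta$. The case $d(v)\geq d(u)+2$ is symmetric,
which proves (c).
\end{proof}

Call an end $(w,t)$ of a slot \emph{usable} if $t<d(w)$. The next lemma
shows that a small change of level seldom affects usability, in the sense
of the norm.
\begin{lemma}\label{lem-threshold}
Let $(t,t')$ be as in Step 2, and let $c,c'\in\{0,\dots,K\}$ satisfy
$|c-c'|\leq1$. The event that exactly one of $t<c$ and $t'<c'$ holds has
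norm at most $3\sqrt\theta$ with respect to $t,t'$.
\end{lemma}
\begin{proof}
The event implies that either $t'=\min\{c,c'\}$, or exactly one of $t<c$
and $t'<c$ holds. Given $t$, the first alternative has probability at most
$(1-\theta/2)^b\leq\theta$. Its norm is therefore at most $\sqrt\theta$.

The second alternative is impossible if $c=K$. Otherwise, let $p(t)$ be the
first position, counted from the most significant digit, at which $t$
differs from $c$, with $p(c):=b+1$. The value $p(t)$ determines whether
$t<c$, so the second alternative implies $p(t)\neq p(t')$. If
$p(t)<p(t')$, then digit $p(t)$ has changed. Given $t$, this has
probability at most $\theta$. The pair $(t,t')$ is exchangeable, so the
same bound holds for $p(t')<p(t)$ given $t'$. Lemma \ref{lem-norm}(a)
bounds each of these two events by $\sqrt\theta$.
\end{proof}

We define two events for a single slot, and take their norms with respect
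to its two ends. The event ${\sf Idle}$ is that neither end is usable. The
event ${\sf Err}$ is that the slot is refreshed, or exactly one end is
usable, or both ends are usable and $\sigma$ violates $(u,v,\pi)$.

Conditioning on whether the slot is refreshed does not change the marginal
distribution of either end. The norm of an event is therefore at most the
average of its norms in the two cases. In an unrefreshed slot, ${\sf Err}$
implies $B_1$, or $B_2$, or the event of Lemma \ref{lem-threshold} with
$c=d(u)$, $c'=d(v)$ and $|c-c'|\leq1$. By Lemma \ref{lem-norm}(b), its norm
in that case is at most $6\sqrt\theta=\eps$. In a refreshed slot the two
ends are independent, and each is unusable with probability at most $1/2$.
So in that case ${\sf Idle}$ has norm at most $1/2$. Altogether,
\begin{equation}\label{eqn-slot}
\|{\sf Err}\|\leq2\eps,\qquad\|{\sf Idle}\|\leq1-\eps/2.
\end{equation}

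\medskip
\noindent
{\bf Labeling.} Give the vertex $((w_1,t_1),\dots,(w_T,t_T))$ of $\mc{L}'$
the label $(s,\sigma(w_s))$, where $s$ is its first usable position. If no
position is usable, label it arbitrarily.

\medskip
Consider a constraint of $\mc{L}'$ in which some slot is not idle, and let
$s$ be the first such slot. If ${\sf Err}$ does not occur in slot $s$, then
both vertices choose position $s$ and the constraint is satisfied. Let
$B^L_s$ be the event that slots $1,\dots,s-1$ are idle, ${\sf Err}$ occurs
in slot $s$, and the left end of slot $s$ is usable. Define $B^R_s$ in the
same way for the right end. Every violated constraint either has all its
slots idle, or lies in some $B^L_s$ or $B^R_s$.

By Lemma \ref{lem-norm}(b) and Equation \eqref{eqn-slot}, the event that
all slots are idle has norm at most $(1-\eps/2)^T\leq\sqrt\eps$, and
$\|B^L_s\|\leq2\eps(1-\eps/2)^{s-1}$. On $B^L_s$ the first usable position
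of the left vertex is $s$. So Lemma \ref{lem-norm}(c) gives
$$\Big\|\bigcup_sB^L_s\Big\|^2\ \leq\ \frac{4\eps^2}{1-(1-\eps/2)^2}\ \leq\
\frac{16\eps}{3}.$$
The same holds for the events $B^R_s$. The violated constraints thus have
norm at most $\sqrt\eps+2\sqrt{16\eps/3}\leq6\sqrt\eps$.

\subsection{Analysis: NO Case}
Suppose that $\val(\mc{L})\leq\zeta$, and fix a labeling of $\mc{L}'$. The
set of refreshed slots is independent of the left vertex. Hence the slot
named by the label of the left vertex is refreshed with probability $\eps$.

Now fix $s\in[T]$. Condition on all the other slots, on the numbers $t,t'$
of slot $s$, and on slot $s$ not being refreshed. What remains random is a
constraint $(u,v,\pi)$ of $\mc{L}$. The left label is a function of $u$ and
the right label is a function of $v$. So both labels name slot $s$ and
satisfy the constraint with probability at most $\zeta$. Summing over $s$
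gives $\val(\mc{L}')\leq\eps+T\zeta$.

\subsubsection{Choice of parameters}
Take a rational $\eps\leq\min\{\kappa^2/36,\kappa/2,1/2\}$. Choose
$\theta,b,T$ to satisfy the first three conditions in \eqref{eqn-par1}.
Then choose $\zeta$ to satisfy the fourth, together with
$T\zeta\leq\kappa/2$. All of these are constants, so $\mc{L}'$ has
polynomial size. This proves Theorem \ref{thm-scatter}.

\section{A Three-Query Test on the Cycle}\label{sec-test}
This section proves Theorem \ref{thm-test}. Put $M:=2r$, and let $\mc{D}$
be the following distribution on $\Z_M^3$. Choose $c\in\Z_M$ and
$h\in\{2,\dots,r-1\}$ uniformly, and list the points
$$c,\qquad c+h,\qquad c+r+1$$
in a uniformly random order. The three gaps between these points are $h$,
$r+1-h$ and $r-1$. The largest is $r-1$, so the span is always $r+1$. Each
entry of the triple is uniform on $\Z_M$.

Let $\mc{L}'$ have vertex sets $U',V'$ and label set $[m]$, and put
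$\mc{W}:=V'\times\Z_M^m$. The test has a rational noise rate $\gamma$.

\medskip
\noindent
{\bf PCP Verifier.}
\begin{itemize}
\item[1.] Draw $u\in U'$ from its marginal distribution. Conditioned on
$u$, draw three independent constraints $(u,v_l,\pi_l)$, $l=1,2,3$.
\item[2.] Independently for each $i\in[m]$, draw $(x^1_i,x^2_i,x^3_i)$ from
$\mc{D}$.
\item[3.] For each $l$, obtain $y^l$ by resampling each coordinate of $x^l$
independently with probability $\gamma$.
\item[4.] Output $w_l:=(v_l,y^l\circ\pi_l)$ for $l=1,2,3$, where
$(y\circ\pi)_j:=y_{\pi(j)}$.
\end{itemize}
The common distribution $\mu$ of the $w_l$ is the product of the marginal
on $V'$ with the uniform distribution on $\Z_M^m$.

\subsection{Analysis: YES Case}
Let $\sigma$ be the given labeling, and put $\Theta(v,y):=y_{\sigma(v)}$.
Let $Z_l$ be the event that $\sigma$ violates the $l$-th constraint, or
that coordinate $\sigma(u)$ of $x^l$ is resampled in Step 3. If no $Z_l$
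occurs, then $\Theta(w_l)=x^l_{\sigma(u)}$ for all $l$, and the span is
$r+1$.

Fix $l\neq l'$ and functions $f,g\geq0$ of norm at most $1$ in $L^2(\mu)$.
Put $\bar f(v):=\E_y[f(v,y)^2]^{1/2}$ and define $\bar g$ likewise. Given
the constraints and the set of resampled coordinates, each $y^l$ is
uniform. Cauchy--Schwarz therefore gives
$$\E[\one_{Z_l}f(w_l)g(w_{l'})]\ \leq\
\E[\one_{Z_l}\bar f(v_l)\bar g(v_{l'})].$$
Given $u$, the vertex $v_{l'}$ is independent of $Z_l$ and $v_l$. So we may
replace $\bar g(v_{l'})$ by $\E[\bar g(v_{l'})\mid u]$, a function of $u$
of norm at most $1$. The violation of the $l$-th constraint then
contributes at most $\kappa$. The resampling of coordinate $\sigma(u)$ has
probability $\gamma$ independently of the constraints, and contributes at
most $\gamma$. The same argument applies to $Z_{l'}$. Hence
\begin{equation}\label{eqn-fault}
\|Z_l\cup Z_{l'}\|_{w_l,w_{l'}}\leq2(\kappa+\gamma).
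\end{equation}

\subsection{Analysis: NO Case}
The exponent comes from the following property of $\mc{D}$.
\begin{lemma}\label{lem-cov}
Let $(a_1,a_2,a_3)$ be drawn from $\mc{D}$, and let
$d_1,d_2,d_3:\Z_M\to\mathbb{R}$ have mean zero. Then
$$\E\Big[\Big(\sum_ld_l(a_l)\Big)^2\Big]\ \geq\
\frac1q\sum_l\|d_l\|_2^2.$$
\end{lemma}
\begin{proof}
For $l\neq l'$ the difference $a_{l'}-a_l$ is independent of $a_l$. With
probability $\frac13$ it is $\pm(r+1)$. Otherwise it is uniform on
$\Z_M\setminus\{0,1,-1,r\}$, and every nontrivial character has mean at
most $4/(2r-4)$ in absolute value on this set. It follows that
$$\big|\E[d_l(a_l)d_{l'}(a_{l'})]\big|\leq\lambda\|d_l\|_2\|d_{l'}\|_2,
\qquad\tn{where }\lambda:=\frac13+\frac{4}{3(r-2)}.$$
Expanding the square gives the lower bound
$(1-2\lambda)\sum_l\|d_l\|_2^2$, and $1-2\lambda=1/q$.
\end{proof}

Let $p\in(2,3]$ be given by Theorem \ref{thm-hyper} for
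$\rho=\sqrt{1-\gamma}$. The next lemma is the reverse hypercontractive
estimate.
\begin{lemma}\label{lem-reverse}
Let $f:\Z_M^m\to[0,1]$ satisfy $I_i(f)\leq\tau$ for all $i$, and put
$F:=T_{1-\gamma}f$. For $x^1,x^2,x^3$ as in Step 2,
$$\E[F(x^1)F(x^2)F(x^3)]\ \geq\ (\E[f])^{3q}-5q^3\tau^{p/2-1}/\gamma.$$
\end{lemma}
\begin{proof}
Put $\Phi(b_1,b_2,b_3):=(b_1b_2b_3)^q$. Since $q\geq3$, all third order
partial derivatives of $\Phi$ are bounded by $q^3$ on $[0,1]^3$. Define
$$b_l^{(i)}:=\E[F(x^l)\mid x^l_1,\dots,x^l_i],\qquad
D_l^{(i)}:=b_l^{(i)}-b_l^{(i-1)}.$$
Then $\Phi(b^{(0)})=(\E[f])^{3q}$. Also
$\Phi(b^{(m)})\leq F(x^1)F(x^2)F(x^3)$, because $F$ takes values in
$[0,1]$.

Condition on the first $i-1$ coordinates of all three strings. Each
$D_l^{(i)}$ is then a function of $x^l_i$ with mean zero. If some
$b_l^{(i-1)}$ is zero, then $\Phi(b^{(i)})\geq0=\Phi(b^{(i-1)})$. Otherwise
put $d_l:=D_l^{(i)}/b_l^{(i-1)}$ and expand $\Phi(b^{(i)})$ around
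$b^{(i-1)}$. The linear term has mean zero. The quadratic term is
$$\frac q2\,\Phi(b^{(i-1)})\Big(q\Big(\sum_ld_l\Big)^2-\sum_ld_l^2\Big),$$
which has nonnegative mean by Lemma \ref{lem-cov}. The remainder is at most
$\frac{q^3}{6}\big(\sum_l|D_l^{(i)}|\big)^3\leq
\frac32q^3\sum_l|D_l^{(i)}|^3$ in absolute value. Summing over $i$,
\begin{equation}\label{eqn-lindeberg}
\E[\Phi(b^{(m)})]\ \geq\ \Phi(b^{(0)})-\frac92q^3\sum_i
\E\big[|D_1^{(i)}|^3\big].
\end{equation}
Now $|D_1^{(i)}|\leq1$, and $D_1^{(i)}$ is a conditional expectation of
$L_iF=T_\rho L_iT_\rho f$. By Theorem \ref{thm-hyper},
$$\E\big[|D_1^{(i)}|^3\big]\ \leq\ \|T_\rho L_iT_\rho f\|_p^p\ \leq\
I_i(f)^{p/2}.$$
By Equation \eqref{eqn-total}, the sum in \eqref{eqn-lindeberg} is at most
$\tau^{p/2-1}/\gamma$.
\end{proof}

Suppose that $\val(\mc{L}')\leq\kappa$, and fix $A:\mc{W}\to[0,1]$. Write
$A_v:=A(v,\cdot)$ and
$$f_u(x):=\E[A_v(x\circ\pi)\mid u],$$
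where the expectation is over a constraint $(u,v,\pi)$. Given $u$ and the
strings $x^l$, the three queries are independent. Hence
\begin{equation}\label{eqn-accept}
\E[A(w_1)A(w_2)A(w_3)]=\E_u\,\E\Big[\prod_l(T_{1-\gamma}f_u)(x^l)\Big].
\end{equation}
Call $u$ \emph{heavy} if $I_i(f_u)>\tau$ for some $i$.

\medskip
\noindent
{\bf Labeling.} Label each heavy $u$ by such an $i$. Label each $v$ by a
uniformly random element of $\{j:I_j(A_v)\geq\tau/2\}$, if this set is
nonempty. By Equation \eqref{eqn-total} the set has at most
$2/(\gamma\tau)$ elements. All remaining labels are arbitrary.

\medskip
For a heavy $u$ with label $i$, convexity gives
$\E[I_{\pi^{-1}(i)}(A_v)\mid u]>\tau$. So $I_{\pi^{-1}(i)}(A_v)\geq\tau/2$
with conditional probability at least $\tau/2$. The labeling therefore has
expected value at least $\Pr[u\tn{ is heavy}]\cdot\gamma\tau^2/4$, and so
$\Pr[u\tn{ is heavy}]\leq4\kappa/(\gamma\tau^2)$. Apply Lemma
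\ref{lem-reverse} to every other $u$ in Equation \eqref{eqn-accept}. Since
$\E_u\E[f_u]=\E_\mu[A]$, Jensen's inequality gives
\begin{equation}\label{eqn-sound}
\E[A(w_1)A(w_2)A(w_3)]\ \geq\ (\E_\mu[A])^{3q}
-\frac{5q^3\tau^{p/2-1}}{\gamma}-\frac{4\kappa}{\gamma\tau^2}.
\end{equation}

\subsubsection{Choice of parameters}
Take a rational $\gamma\leq\min\{\beta/4,1/2\}$. This determines $p$.
Choose $\tau$ so that the first error term in \eqref{eqn-sound} is at most
$\beta/2$. Then choose $\kappa\leq\beta/4$ so that the second is at most
$\beta/2$. Equations \eqref{eqn-fault} and \eqref{eqn-sound} now give
Theorem \ref{thm-test}.

\section{Independent Set in Bounded Degree $2$-Colorable $3$-Uniform
Hypergraphs}\label{sec-hyper}
We now prove Theorem \ref{thm-main}. Let $\Delta$ be large, and put
$$\delta:=2(\ln\Delta/\Delta)^{1/8},\qquad D:=\lfloor\Delta/17\rfloor.$$
We shall choose $r$ and $\beta$ so that
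\begin{equation}\label{eqn-par2}
\delta^{3q}-\beta\geq\delta^9/2,\qquad\beta\leq(12D)^{-7(2r+1)}.
\end{equation}
Apply Theorem \ref{thm-scatter} and then Theorem \ref{thm-test} to an
unweighted instance $\mc{L}$. The resulting distribution $\mu$ is a product
of constantly many factors. Each factor is uniform on a set of constant
size, or is the marginal of $\mc{L}$ on $V$. So the values of $\mu$ have a
common denominator $W$ of polynomial size. Let $n\geq W^3$ be a multiple of
$W$, and put
$$g:=\left\lfloor\frac{\ln n}{3\ln(12D)}\right\rfloor.$$
We take $n$ large in terms of all the constants; in particular
$g\geq2r+1$. The hypergraph $H$ is constructed as follows.

\medskip
\noindent
{\bf Vertices.} There are $\mu(w)n$ copies of each $w\in\mc{W}$, and so $n$
vertices in all.

\medskip
\noindent
{\bf Hyperedges.} The first step produces a list of $Dn$ triples. A
\emph{chain} of length $j$ is a sequence of $j$ different members of this
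list, each with two different positions designated as its \emph{entry} and
\emph{exit}, such that the exit vertex of each triple is the entry vertex
of the next. The chain is \emph{closed} if the last exit vertex is the
first entry vertex.
\begin{itemize}
\item[1.] Repeat the following $Dn$ times independently. Draw
$(w_1,w_2,w_3)$ from the verifier, and replace each $w_l$ by one of its
copies, chosen uniformly and independently.
\item[2.] Delete every triple that lies on a closed chain of length at most
$g$.
\item[3.] Delete every triple containing a vertex that lies in more than
$\Delta$ of the triples drawn in Step 1.
\end{itemize}
Closed chains of lengths $1$ and $2$ account for repeated vertices and
repeated hyperedges. So $H$ is a $3$-uniform hypergraph of maximum degree
at most $\Delta$, with no cycle of length at most $g$. Each position of a
triple drawn in Step 1 is uniformly distributed on the $n$ vertices.

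\subsection{Analysis: YES Case}
Let $\Theta$ and $Z_1,Z_2,Z_3$ be given by Theorem \ref{thm-test}. Each
vertex inherits the value of $\Theta$, which we call its \emph{phase}.
Position $l$ of a triple is \emph{faulty} if $Z_l$ occurred when the triple
was drawn, and a triple is faulty if one of its positions is. A triple in a
chain is \emph{marked} if its entry or its exit is faulty.

\begin{lemma}\label{lem-chain}
With probability $1-o(1)$, no chain of length $g$ has $g/(2r+1)$ or more
marked triples.
\end{lemma}
\begin{proof}
Fix $g$ different indices in the list, their entry and exit positions, and
a set $J\subseteq[g]$ with $|J|\geq g/(2r+1)$. There are at most
$(Dn)^g6^g2^g$ such choices. For $j\in[g]$, let $P_j$ be the $n\times n$
matrix whose $(a,a')$ entry is $n$ times the probability that the $j$-th
triple has entry vertex $a$ and exit vertex $a'$, and is marked in case
$j\in J$.

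For vectors $f,f'\in\mathbb{R}^n$, the quantity $f^{\top}P_jf'/n$ is an
expectation of the form in Definition \ref{def-norm}. In it we may average
$f$ and $f'$ over the copies of each element of $\mc{W}$, which does not
increase their norms. Hence $P_j$ has spectral norm at most $1$, and at
most $\beta$ if $j\in J$. The triples are independent. So they form a chain
that is marked on $J$ with probability
$$n^{-g}\,\one^{\top}P_1P_2\cdots P_g\one\ \leq\ n^{1-g}\beta^{|J|}.$$
By Equation \eqref{eqn-par2} and the choice of $g$, the union bound is at
most
$$n(12D)^g\beta^{g/(2r+1)}\ \leq\ n(12D)^{-6g}\ \leq\ (12D)^6/n.\qedhere$$
\end{proof}

Assume from now on that the conclusion of Lemma \ref{lem-chain} holds. Let
$H_0$ consist of the hyperedges of $H$ that are not faulty. Let $\dist$ be
the distance in $H_0$, counted in hyperedges, and let $N(a)$ be the set of
vertices at distance at most $2r$ from $a$. Since $H$ has no cycle of
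length at most $2r+1$,
\begin{equation}\label{eqn-own}
N(a)\cap e=\{a\}\qquad\tn{for every faulty hyperedge $e$ and every }
a\in e.
\end{equation}

\begin{lemma}\label{lem-peel}
Every nonempty set $\mc{F}$ of faulty hyperedges of $H$ contains a
hyperedge $e$ with a vertex $a$ such that $N(a)$ meets no other member of
$\mc{F}$.
\end{lemma}
\begin{proof}
Suppose not. We build a walk in $H$, starting at any vertex of any member
of $\mc{F}$. On entering a hyperedge $e\in\mc{F}$, leave it through a
different vertex $a$, chosen so that the entry or the exit is faulty. This
is possible because $e$ has a faulty position. By assumption, $N(a)$ meets
some $e'\in\mc{F}\setminus\{e\}$. Follow a shortest path in $H_0$ from $a$
to $e'$, enter $e'$, and repeat. The connecting path has between $0$ and
$2r$ hyperedges.

Consecutive hyperedges of this walk are different, and each is left through
a vertex other than the one through which it was entered. The walk is thus
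non-backtracking in the incidence graph of $H$. Since $H$ has no cycle of
length at most $g$, the first $g$ hyperedges of the walk are distinct. They
form a chain in which the first triple is marked and at most $2r$
consecutive triples are unmarked. This contradicts Lemma \ref{lem-chain}.
\end{proof}

Apply Lemma \ref{lem-peel} repeatedly, removing one hyperedge each time,
and reverse the order of removal. This lists the faulty hyperedges as
$e_1,\dots,e_t$, with vertices $a_i\in e_i$ such that
\begin{equation}\label{eqn-order}
N(a_i)\cap e_j=\emptyset\qquad\tn{whenever }j<i.
\end{equation}
Define
$$\psi_i(a):=\max\{0,\ r-\dist(a_i,a)\}.$$

\medskip
\noindent
{\bf Coloring.} A vertex is red if its current phase lies in
$\{0,\dots,r-1\}$, and blue otherwise. For $i=1,\dots,t$ in turn, if $e_i$
is currently monochromatic, add $\psi_i(a)$ modulo $2r$ to the phase of
every vertex $a$.

\medskip
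Adding $\psi_i$ moves the phase of $a_i$ by $r$, which flips its color. By
Equation \eqref{eqn-own}, the other two vertices of $e_i$ are not affected.
So $e_i$ is not monochromatic after step $i$. By Equation
\eqref{eqn-order}, no later step affects it.

Now let $e$ be a hyperedge of $H_0$. If $\psi_i$ and $\psi_j$ with $j<i$
were both nonzero somewhere on $e$, then
$\dist(a_i,a_j)\leq(r-1)+1+(r-1)$, contradicting \eqref{eqn-order}. So at
most one step affects $e$. The values of any one $\psi_i$ on $e$ differ by
at most $1$, so that step decreases the span of the phases on $e$ by at
most $1$. The span was $r+1$ at the start, and is therefore at least $r$ at
the end. Three phases of the same color have span at most $r-1$, so $e$ is
not monochromatic. Hence $H$ is $2$-colorable.

\subsection{Analysis: NO Case}
Fix a set $S$ of $\lceil\delta n\rceil$ vertices, and let $A(w)$ be the
fraction of the copies of $w$ that lie in $S$. Then $\E_\mu[A]\geq\delta$.
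By Theorem \ref{thm-test} and Equation \eqref{eqn-par2}, each triple drawn
in Step 1 lies inside $S$ with probability at least $\delta^9/2$. For large
$\Delta$ we have $D\geq\Delta/18$, and so $D\delta^8\geq14\ln\Delta$. By
the Chernoff bound, $S$ contains at most $Dn\delta^9/4$ triples with
probability at most
$$\exp(-Dn\delta^9/16)\ \leq\ \Delta^{-7\delta n/8}.$$
There are at most
$(e/\delta)^{\lceil\delta n\rceil}\leq\Delta^{\lceil\delta n\rceil/4}$
choices of $S$. So with probability $1-o(1)$, every such $S$ contains more
than $Dn\delta^9/4$ triples. It remains to bound the number of deleted
triples.

For Step 2, fix $j$ different indices and their entry and exit positions,
and expose the triples in order. Each entry after the first matches the
preceding exit with probability $1/n$. Given everything else, the last exit
is uniform on a set of at least $n/W$ copies. It therefore matches the
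first entry with probability at most $W/n$. The expected number of closed
chains of length $j$ is thus at most $W(6D)^j$. So the expected number of
triples deleted in Step 2 is at most $2gW(6D)^g\leq2gn^{2/3}=o(n)$.

For Step 3, a triple contains a given vertex with probability at most
$3/n$. A given triple is therefore deleted with probability at most
$$3\binom{Dn}{\Delta}\Big(\frac3n\Big)^{\Delta}\ \leq\
3\Big(\frac{3eD}{\Delta}\Big)^{\Delta}\ \leq\ 3\cdot2^{-\Delta}.$$

By Markov's inequality, the probability that one of the two steps deletes
more than $Dn\delta^9/8$ triples is at most
$24\cdot2^{-\Delta}\delta^{-9}+o(1)$. This is less than $1/10$ for large
$\Delta$. Hence, with probability at least $4/5$, every set of at least
$\delta n$ vertices contains a hyperedge of $H$.

\subsubsection{Choice of parameters}
The degree $\Delta$ determines $\delta$ and $D$. Since $3q=9+72/(r-10)$, we
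can choose $r$ with $\delta^{3q}\geq\frac34\delta^9$. We then choose
$\beta\leq\delta^9/4$ to satisfy \eqref{eqn-par2}. Theorem \ref{thm-test}
supplies $\kappa$, Theorem \ref{thm-scatter} supplies $\zeta$, and
Conjecture \ref{conj-ug} supplies $k$. All of these depend only on
$\Delta$, so $n$ is polynomial in the size of $\mc{L}$. Step 2 also runs in
polynomial time, since it amounts to finding the short cycles of the
incidence graph.

If $\val(\mc{L})\geq1-\zeta$, then $H$ is $2$-colorable with probability
$1-o(1)$. If $\val(\mc{L})\leq\zeta$, then with probability at least $4/5$
every independent set of $H$ has fewer than $\delta n$ vertices. An
algorithm that finds independent sets of relative size $\delta$ in
$2$-colorable inputs distinguishes these cases. So does one that colors
them with at most $1/\delta$ colors, through its largest color class. This
completes the proof of Theorem \ref{thm-main}.

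\end{document}
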